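# Sharp confinement and exact separation for Dyson Brownian motion with arbitrary initial data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Xu proved that $\beta$-Dyson Brownian motion, with $\beta\ge1$ and bounded initial data, stays within any fixed distance of the support of the free convolution flow. We find the optimal scale, for all $\beta>0$ and all initial data. Up to time $T$, the $\infty$-Wasserstein distance between the empirical measure and the flow is at most $2\sqrt{T\log n/(\beta n)}+O(\sqrt{T/n})$, and the leading constant is sharp. We also determine the logarithm of the probability that exact separation fails at a given point of a gap, up to factors depending only on $\beta$. One formula covers regular edges, near-cusps and outliers. The main tool is a local law with Gaussian tails and no logarithmic loss, valid on the whole upper half-plane.

## 1. Introduction

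Fix $\beta>0$, $n\ge1$ and real numbers $a_1\le\dots\le a_n$. Dyson Brownian motion is the solution of

$$d\lambda_i=\sqrt{\frac{2}{\beta n}}\,dB_i+\frac1n\sum_{j\ne i}\frac{dt}{\lambda_i-\lambda_j},\qquad \lambda_i(0)=a_i .$$

By Cépa and Lépingle [CL], there is a unique strong solution with $\lambda_1\le\dots\le\lambda_n$, and each $|\lambda_i-\lambda_j|^{-1}$ is a.s. locally integrable in time. In particular the collision times form a Lebesgue-null set. Put

$$\tilde\mu_t=\frac1n\sum_i\delta_{\lambda_i(t)},\qquad \mu_t=\tilde\mu_0\boxplus\mu_{\rm sc}^{(t)},\qquad S_t=\operatorname{supp}\mu_t,$$

where $\mu_{\rm sc}^{(t)}$ is the semicircle law of variance $t$. Let $m_t(z)=\int(y-z)^{-1}\mu_t(dy)$, and define $\tilde m_t$ from $\tilde\mu_t$ in the same way. We write $W_\infty$ for the $\infty$-Wasserstein distance, which is the sup distance between quantile functions. It dominates the Hausdorff distance between supports.

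**Throughout, $c$ and $C$ are positive constants that depend only on $\beta$.** They do not depend on $n$, on time, or on the initial data.

### 1.1 Previous results

The following are known without regularity assumptions on the edges.

- Huang and Xu [HX, Theorem 1.1] assume $\beta\ge1$ and $|a_i|\le K_0$. For fixed $\varepsilon,T>0$, with probability $1-O(e^{-(\log n)^2})$, all particles stay within $\varepsilon$ of $S_t$ for all $t\le T$. The conclusion is one-sided.
- For $\beta=1,2$ and a fixed time, the inequalities of Bandeira, Boedihardjo and van Handel [BBH] and of Bandeira, Cipolloni, Schröder and van Handel [BCSH, Theorem 2.2] bound the Hausdorff distance between the particles and $S_t$ by $O(\sqrt t\,n^{-1/4}(\log n)^{3/4})$. The two extreme eigenvalues of GUE models can also be bounded by Gaussian comparison [CY].
- For $\beta\ge1$, Huang and Landon [HL] locate each particle up to a polylogarithmic shift of its index. This does not exclude outliers.

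More is known under structural assumptions.

- Capitaine, Donati-Martin, Féral and Février [CDFF] proved exact separation in macroscopic gaps for deformed Wigner matrices with finitely many spikes.
- Aggarwal and Huang [AgH], extending [AdH], proved $\lambda_n(t)\le\max S_t+(\log n)^{15}n^{-2/3}$ after a waiting time. They assume $\beta\ge1$ and a square-root lower bound on the initial mass near the edge.
- Huang, Xu and Xu [HXX] proved convergence to the Airy$_\beta$ line ensemble at a regular square-root edge, for all $\beta>0$.
- For equilibrium $\beta$-ensembles, a local law without logarithmic loss is due to Bourgade, Mody and Pain [BMP]; see also [HK, Appendix C] for GOE and GUE. For edge tail bounds in equilibrium see [LR, Ba].

### 1.2 New results

**Theorem A (optimal uniform confinement).** For all initial data, $T>0$ and $r\ge0$,

$$\mathbb P\left(\sup_{0\le t\le T}W_\infty(\tilde\mu_t,\mu_t)>2\sqrt{\frac{T\log n}{\beta n}}+C\sqrt{\frac Tn}+r\right)\le\exp\left(-\frac{\beta nr^2}{4T}\right).$$

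Conversely, for every $n$ and $T$ there are initial data with

$$\mathbb E\max_i\operatorname{dist}(\lambda_i(T),S_T)\ge2\sqrt{\frac{T\log n}{\beta n}}-C\sqrt{\frac Tn}.$$

This replaces the fixed $\varepsilon$ of [HX] by the best scale valid for all initial data. It is two-sided, it tracks labels, and it needs neither $\beta\ge1$ nor bounded support. For deformed GOE and GUE it improves the exponent $1/4$ given by [BCSH] to the optimal $1/2$.

Near a particular edge the true scale can be much smaller. For $t>0$ and $x\notin S_t$ define

$$\Phi_t(x)=n\operatorname{dist}(x,S_t)^2\left(\frac1t+\int\frac{\mu_t(dy)}{(y-x)^2}\right),$$

and set $\Phi_t=0$ on $S_t$. We say that $x$ *separates exactly at time $t$* if no particle is at $x$ and $\tilde\mu_t((-\infty,x])=\mu_t((-\infty,x])$.

**Theorem B (the rate of exact separation).** Let $t>0$, $x\notin S_t$, $d=\operatorname{dist}(x,S_t)$ and $x_s=x+(t-s)m_t(x)$.

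1. With probability at least $1-3e^{-c\Phi_t(x)}$, we have $|\lambda_i(s)-x_s|>d/90$ for all $i$ and all $s\in[0,t]$. On this event $x_s$ separates exactly at time $s$, for every $s\in[0,t]$.
2. If $\Phi_t(x)\ge C$, then with probability at least $e^{-C\Phi_t(x)}$ the point $x$ does not separate exactly at time $t$.

Thus the failure probability is $\exp(-\Theta(\Phi_t(x)))$ as soon as $\Phi_t(x)$ exceeds a constant. The following examples, with $d$ small, show how $\Phi$ reproduces the familiar scales.

| Initial data | Point | Order of $\Phi$ | Scale |
|---|---|---|---|
| all at $0$ | $t=1$, $x=2+d$ | $nd^{3/2}$ | $n^{-2/3}$ |
| half at $-1$, half at $1$ | $t\uparrow1$, $x=0$ | $nd^{4/3}$ | $n^{-3/4}$ |
| one at $3$, the rest at $0$ | $t=1$, $x=\max S_1+d$, $d\ge n^{-1/2}$ | $nd^2$ | $n^{-1/2}$ |

**Theorem C (all gaps and all times).** Let $T>0$ and $r\ge0$. With probability at least $1-e^{-r}$, simultaneously for all $t\in(0,\infty)$, every $x$ with

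$$\Phi_t(x)\ge C\big(\log n+\log(2+|\log(t/T)|)+r\big)$$

separates exactly at time $t$. In particular no particle ever occupies such a point.

**Theorem D (local law).** For all initial data, $t\ge0$ and $z=E+i\eta$ with $\eta>0$,

$$\mathbb E\exp\big(c\,|n\eta(\tilde m_t(z)-m_t(z))|^2\big)\le2 .$$

**Corollary E.**

(a) Fix $\varepsilon,T>0$. Let $p_n$ be the probability that some particle is farther than $\varepsilon$ from $S_t$ at some time $t\le T$. For large $n$, uniformly in the initial data,

$$e^{-Cn(1+\varepsilon^2/T)}\le p_n\le e^{-(1-o(1))\beta n\varepsilon^2/(4T)}.$$

(b) Let $b\in(0,1)$, $T\ge1$ and $\eta_*>0$. Assume, as in [AgH], that $a_n\le0$ and $\mu_0([-x,0])\ge bx^{3/2}$ for $\eta_*\le x\le T^2$. Then for $4\sqrt{\eta_*}/b\le t\le T$ and $y>0$,

$$\mathbb P\big(\lambda_n(t)\ge\max S_t+yn^{-2/3}\big)\le3e^{-cby^{3/2}}.$$

Moreover, with probability at least $1-2e^{-r}$, simultaneously for all these $t$,

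$$\lambda_n(t)\le\max S_t+C\left(\frac{\log(2nT)+r}{bn}\right)^{2/3}.$$

With $r=(\log n)^2$, part (b) improves the factor $(\log n)^{15}$ of [AgH] to $(\log n)^{4/3}$.

### 1.3 Method

We use the method of characteristics, as in [HL, AdH, AgH, HX]. Confinement by moving barriers is taken from [HX]. The monotone coupling is standard [AGZ, AgH].

Three further ingredients remove the losses.

- Along a characteristic, the resolvent error has a damping term exactly proportional to its quadratic variation. With a Koebe-type bound on the $1/n$ correction, this gives Theorem D (§3).
- A bump function transported along a real characteristic gives an exponential supermartingale, up to errors controlled by Theorem D (§4).
- A deterministic dichotomy says that every large enough window contains either much mass or a well-separated gap (§6).

## 2. Preliminaries

### 2.1 Normalization

In §§2–8 we replace $\lambda(t)$ by $\lambda(nt)$, and $\mu_t,\tilde\mu_t$ by $n\mu_{nt},n\tilde\mu_{nt}$, keeping the same letters. The measures now have mass $n$, and

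$$d\lambda_i=\sigma\,dB_i+\sum_{j\ne i}\frac{dt}{\lambda_i-\lambda_j},\qquad\sigma=\sqrt{2/\beta},\qquad\Phi_t(x)=\operatorname{dist}(x,S_t)^2\Big(\frac1t+m_t'(x)\Big).$$

Theorems B and C are unchanged. In Theorem A, $T/n$ becomes $T$. In Theorem D, $n\eta$ becomes $\eta$.

Set $\nu_t=\tilde\mu_t-\mu_t$, $\Delta_t=\tilde m_t-m_t$ and $\kappa=\frac1\beta-\frac12$. For smooth $f_s(y)$, Itô's formula gives

$$d\sum_if_s(\lambda_i)=\sigma\sum_if_s'(\lambda_i)\,dB_i+\left[\int(\partial_sf_s+\kappa f_s'')\,d\tilde\mu_s+\frac12\iint\frac{f_s'(y)-f_s'(y')}{y-y'}\,d\tilde\mu_s\,d\tilde\mu_s\right]ds.\tag{2.1}$$

We use the Orlicz norms $\|X\|_{\psi_p}=\inf\{A>0:\mathbb Ee^{(|X|/A)^p}\le2\}$ for $p=1,2$. For a real continuous local martingale $M$ with $M_0=0$, we use the standard bounds

$$\mathbb P\Big(\sup_s\big(M_s-\tfrac\theta2\langle M\rangle_s\big)\ge y\Big)\le e^{-\theta y},\qquad\mathbb P\big(|M_s|\ge y,\ \langle M\rangle_s\le v\big)\le2e^{-y^2/(2v)}.\tag{2.2}$$

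### 2.2 Coupling and concentration

**Lemma 2.1.** Let $g\in L^2([0,T];\mathbb R^n)$ be deterministic. Let $\lambda'$ be the solution with the same initial data, driven by $B+\int_0^\cdot g$.

(a) $|\lambda'(t)-\lambda(t)|\le\sigma\int_0^t|g|$, in the Euclidean norm.

(b) If all $g_i\ge0$, then $\lambda_i'\ge\lambda_i$ for all $i$.

(c) For every measurable set $\mathcal A$ of paths, $\mathbb P(\lambda\in\mathcal A)\ge e^{-\|g\|_2^2}\,\mathbb P(\lambda'\in\mathcal A)^2$.

*Proof.* The differences $\delta_i=\lambda_i-\lambda_i'$ are absolutely continuous. For almost every time,

$$\dot\delta_i=-\sum_{j\ne i}c_{ij}(\delta_i-\delta_j)-\sigma g_i,\qquad c_{ij}=c_{ji}=\frac1{(\lambda_i-\lambda_j)(\lambda_i'-\lambda_j')}>0 .$$

Multiplying by $\delta_i$ and summing gives $\frac d{dt}|\delta|^2\le2\sigma|\delta||g|$, which proves (a). Multiplying by $\delta_i^+$ gives $\frac d{dt}\sum_i(\delta_i^+)^2\le0$ when $g\ge0$, which proves (b). Part (c) follows from the Cameron–Martin formula and Cauchy–Schwarz. ∎

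The Gaussian concentration theorem [Bo, §4.5], [Ü] says that a Wiener functional $G$ which is $L$-Lipschitz along Cameron–Martin directions satisfies $\mathbb Ee^{\theta(G-\mathbb EG)}\le e^{\theta^2L^2/2}$. Let $G$ be a functional of $\lambda$ that is 1-Lipschitz for the norm $\sup_{t\le T}\max_i|\lambda_i(t)|$. By (a),

$$\mathbb Ee^{\theta(G-\mathbb EG)}\le e^{\theta^2T/\beta}\quad(\theta\in\mathbb R),\qquad\mathbb P(G>\mathbb EG+r)\le e^{-\beta r^2/(4T)}.\tag{2.3}$$

### 2.3 The deterministic flow

Let $\mathbb H$ be the upper half-plane. Define

$$h(w)=\sum_i|a_i-w|^{-2},\qquad J_t(w)=1-th(w),\qquad F_t(w)=w-tm_0(w),$$

and let $G_t=\{u\in\mathbb R\setminus S_0:J_t(u)>0\}$. Then $\operatorname{Im}F_t(w)=J_t(w)\operatorname{Im}w$, and $F_t'=J_t$ on $\mathbb R\setminus S_0$. The sets $G_t$ decrease in $t$.

We use the following results of Biane [Bi], for $t>0$.

- $F_t$ maps $\{w\in\mathbb H:J_t(w)>0\}$ conformally onto $\mathbb H$ and extends to a homeomorphism of the closures.
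- On this domain $m_t\circ F_t=m_0$. The inverse of $F_t$ is therefore $\omega_t(z)=z+tm_t(z)$.
- $\mu_t$ has a density, and $F_t$ is an increasing bijection from $G_t$ onto $\mathbb R\setminus S_t$.

On the same domain,

$$\int\log(y-F_t(w))\,\mu_t(dy)=\sum_i\log(a_i-w)+\frac t2m_0(w)^2.\tag{2.4}$$

Indeed, the two sides have the same $w$-derivative, and their difference vanishes as $w\to i\infty$. Taking imaginary parts and letting $w\to u\in G_t$ gives

$$\mu_t((-\infty,F_t(u)])=\#\{i:a_i<u\}.\tag{2.5}$$

The flow is a semigroup, it contracts $W_\infty$, and $t\mapsto\mu_t$ is $W_\infty$-continuous. The last two facts follow from Weyl's inequality $W_\infty(\operatorname{law}\mathsf a,\operatorname{law}\mathsf b)\le\|\mathsf a-\mathsf b\|$ in a tracial von Neumann algebra. For the contraction, couple the two initial laws by their quantile functions and add the same free semicircular element.

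For $u\in G_t$ put

$$\rho_t(u)=\operatorname{dist}(u,\mathbb R\setminus G_t),\qquad\Theta_t(u)=J_t(u)\rho_t(u)^2/t .$$

**Lemma 2.2.** Let $u\in G_t$, $x=F_t(u)$, $J=J_t(u)$, $\rho=\rho_t(u)$ and $d=\operatorname{dist}(x,S_t)$. For $s\le t$ and $|w-u|<\rho$,

$$|J_s(w)-J_s(u)|\le J_s(u)\,|w-u|/\rho.\tag{2.6}$$

Moreover,

$$\tfrac12J\rho\le d\le\tfrac32J\rho,\qquad\Phi_t(x)=\frac{d^2}{tJ},\qquad\tfrac14\Theta_t(u)\le\Phi_t(x)\le\tfrac94\Theta_t(u).\tag{2.7}$$

*Proof.* The function $J_s$ is concave and positive on $(u-\rho,u+\rho)$, which gives (2.6). The map $F_t$ sends this interval into $\mathbb R\setminus S_t$ and sends one of its endpoints into $S_t$. Integrating $F_t'=J_t$ and using (2.6) gives the bounds on $d$. Finally, $1+tm_t'(x)=\omega_t'(x)=1/J$. ∎

We will also use the elementary identity

$$\operatorname{Re}\frac1{(y-z)^2}=\frac1{|y-z|^2}-\frac{2(\operatorname{Im}z)^2}{|y-z|^4},\qquad y\in\mathbb R.\tag{2.8}$$

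## 3. The local law

### Proof of Theorem D

Let $A$ be the larger of $1$ and $\sup_{t\ge0,\,z\in\mathbb H}\|(\operatorname{Im}z)\Delta_t(z)\|_{\psi_2}$. It is finite because $|(\operatorname{Im}z)\Delta_t(z)|\le2n$. We will show $A\le C\sqrt A$. By Cauchy's formula,

$$\|\Delta_t^{(k)}(z)\|_{\psi_2}\le CA(\operatorname{Im}z)^{-k-1},\qquad k=0,1,2.\tag{3.1}$$

Fix $t>0$, $z=E+i\eta$ and $K\ge1$. Put

$$v=\operatorname{Im}m_t(z),\qquad N=\eta v,\qquad C_1=4+4|\kappa|+64\kappa^2 .$$

In Steps 1–3 we assume $N\ge9C_1K$.

**Step 1: the equation along a characteristic.** Let $w=\omega_t(z)$, $z_s=F_s(w)$ and $\eta_s=\operatorname{Im}z_s=\eta+(t-s)v$. Then $m_s(z_s)=m_0(w)=-\dot z_s$, and

$$\int_0^t\frac{ds}{\eta_s^2}\le\frac1N.\tag{3.2}$$

Below, $m,\tilde m,\Delta$ and their $z$-derivatives are evaluated at $(s,z_s)$. By (2.1),

$$d\Delta=(\tilde m'\Delta+\kappa\tilde m'')\,ds+dM,\qquad dM=-\sigma\sum_i\frac{dB_i}{(\lambda_i-z_s)^2}.$$

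Introduce the deterministic correction

$$Y_s=\kappa\frac{s\,m_0''(w)}{F_s'(w)^2}=\kappa\frac{\omega_s''(z_s)}{\omega_s'(z_s)}.$$

Since $m'=m_0'(w)/F_s'(w)$ and $m''=m_0''(w)/F_s'(w)^3$, differentiation gives $\dot Y=m'Y+\kappa m''$. The map $\omega_s$ is univalent on the disc of radius $\eta_s$ around $z_s$. Bieberbach's inequality for the second coefficient therefore gives

$$\eta_s|Y_s|\le4|\kappa|.\tag{3.3}$$

Put

$$Z_s=\eta_s(\Delta-Y_s),\qquad Q_s=\eta_s^2\sum_i|\lambda_i-z_s|^{-4},\qquad b_s=-2Q_s+i\operatorname{Im}\tilde m'.$$

By (2.8), $\tilde m'-v/\eta_s=b_s+\operatorname{Im}\Delta/\eta_s$. Hence $Z_0=0$ and

$$dZ=bZ\,ds+\eta_s\,dM+\Big(\frac{Z\operatorname{Im}\Delta}{\eta_s}+\eta_s\Delta'Y+\kappa\eta_s\Delta''\Big)ds.\tag{3.4}$$

Define

$$\mathcal E=\int_0^t\Big(\frac{|\Delta|}{\eta_s}+|\Delta'|+\eta_s|\Delta''|\Big)ds .$$

By (3.1) and (3.2), $\|\mathcal E\|_{\psi_2}\le CA/N\le CA/K$. Thus

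$$\mathbb P(\mathcal E>K)\le2e^{-cK^4/A^2}.\tag{3.5}$$

**Step 2: the linear part.** Let $I_s=\int_0^sb$ and $q_s=\int_0^sQ$, and put

$$V_s=\int_0^se^{-I_r}\eta_r\,dM_r,\qquad U_s=e^{I_s}V_s .$$

Then $dU=bU\,ds+\eta_s\,dM$ and $|U_s|=e^{-2q_s}|V_s|$. The real and imaginary parts of $V$ each have bracket at most

$$\sigma^2\int_0^se^{4q_r}Q_r\,dr\le\tfrac14\sigma^2e^{4q_s}.$$

By (2.2), for every integer $j\ge0$,

$$\mathbb P\big(|U_s|>y,\ j\le q_s<j+1\big)\le4e^{-cy^2}.$$

Now $2Q_s=\operatorname{Im}\tilde m/\eta_s-\operatorname{Re}\tilde m'$. Replacing $\tilde m$ by $m$ shows that $q_s$ is within $\mathcal E/2$ of a deterministic number. On $\{\mathcal E\le K\}$, therefore, $j$ ranges over a deterministic set of at most $K+2$ integers. Summing over them gives

$$\mathbb E\big[e^{c|U_s|^2}\mathbf 1_{\mathcal E\le K}\big]\le CK,\qquad0\le s\le t.$$

By Jensen's inequality, the same bound holds when $|U_s|^2$ is replaced by its average against the probability measure on $[0,t]$ proportional to $\eta_s^{-2}ds$. Apply Markov's inequality, (3.2) and (3.5). Outside an event of probability at most

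$$p(K):=Ce^{-cK^2}+2e^{-cK^4/A^2},$$

we have

$$\mathcal E\le K,\qquad|U_t|\le K,\qquad\int_0^t\frac{|U_s|^2}{\eta_s^2}\,ds\le\frac{K^2}N.\tag{3.6}$$

**Step 3: the nonlinear part.** Work on the event (3.6), and let $R=Z-U$. By (3.3),

$$|Z|\,|\eta_s\Delta|\le(|R|+|U|+4|\kappa|)^2\le2|R|^2+4|U|^2+64\kappa^2 .$$

Since $\operatorname{Re}b\le0$, variation of constants in (3.4) gives

$$|R_s|\le4|\kappa|\mathcal E+\frac{4K^2+64\kappa^2}N+2\int_0^s\frac{|R_r|^2}{\eta_r^2}\,dr\le C_1K+2\int_0^s\frac{|R_r|^2}{\eta_r^2}\,dr .$$

At a first time with $|R_s|=2C_1K$, the right side would be at most $C_1K+8C_1^2K^2/N<2C_1K$. So there is no such time, and $|\eta\Delta_t(z)|\le2C_1K+K+4|\kappa|\le3C_1K$. We have proved

$$\mathbb P\big(|\eta\Delta_t(z)|>3C_1K\big)\le p(K)\qquad\text{if }N\ge9C_1K.\tag{3.7}$$

**Step 4: the remaining $z$.** Suppose $N<9C_1K$. If $9C_1K\ge n$, then $|\eta\Delta_t(z)|\le18C_1K$ surely.

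Otherwise, note that $y\mapsto y\operatorname{Im}m_t(E+iy)$ increases continuously to $n$. So it equals $9C_1K$ at some $y=\eta'>\eta$. By (3.7), $|\eta'\Delta_t(E+i\eta')|\le3C_1K$ outside an event of probability $p(K)$. The function $y\operatorname{Im}\tilde m_t(E+iy)$ is also increasing. Hence, for $y\le\eta'$,

$$|\Delta_t'(E+iy)|\le\frac{\operatorname{Im}\tilde m_t(E+iy)+\operatorname{Im}m_t(E+iy)}y\le\frac{21C_1K}{y^2}.$$

Integrating from $\eta$ to $\eta'$ gives $|\eta\Delta_t(z)|\le24C_1K$.

**Step 5: conclusion.** For all $t$, $z$ and $K\ge1$ we now have $\mathbb P(|\eta\Delta_t(z)|>24C_1K)\le p(K)$. If $K^2\ge A$, then $p(K)\le Ce^{-cK^2/A}$. After enlarging $C$, the bound $Ce^{-cK^2/A}$ on the probability is trivial for $K^2<A$. Hence $\|\eta\Delta_t(z)\|_{\psi_2}\le C\sqrt A$. Taking the supremum gives $A\le C\sqrt A$, so $A\le C$. ∎

**Lemma 3.1.** Let $f\in C^3(\mathbb R)$ be supported in an interval of length $2\ell$, with $|f^{(k)}|\le\ell^{-k}$ for $0\le k\le3$. For every $t\ge0$,

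$$\Big\|\int f\,d\nu_t\Big\|_{\psi_2}\le C,\qquad\Big\|\iint\frac{f(y)-f(y')}{y-y'}\,d\nu_t\,d\nu_t\Big\|_{\psi_1}\le\frac C\ell .$$

*Proof.* Let $\chi$ be a fixed smooth cutoff, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$. Put

$$\hat f(E+i\eta)=\big(f(E)+i\eta f'(E)-\tfrac12\eta^2f''(E)\big)\chi(\eta/\ell).$$

Then $\bar\partial\hat f$ is supported in a square of side $2\ell$, and $|\bar\partial\hat f|\le C\eta^2/\ell^3$. The Helffer–Sjöstrand formula $f(y)=\frac1\pi\int\bar\partial\hat f(z)(y-z)^{-1}d^2z$ shows that the two quantities equal

$$\frac1\pi\int\bar\partial\hat f\,\Delta_t\,d^2z\qquad\text{and}\qquad-\frac1\pi\int\bar\partial\hat f\,\Delta_t^2\,d^2z .$$

By Theorem D and conjugation symmetry, $\|\Delta_t\|_{\psi_2}\le C/|\eta|$ and $\|\Delta_t^2\|_{\psi_1}\le C/\eta^2$. The triangle inequality finishes the proof. ∎

## 4. Proof of Theorem B(1)

Write $x=F_t(u)$ with $u\in G_t$, so that $x_s=F_s(u)$. Let $J=J_t(u)$, $\rho=\rho_t(u)$, $\Theta=\Theta_t(u)$, and $j_s=J_s(u)\ge J$. Define a clock and a radius by

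$$\tau(s)=\frac Jt\int_0^s\frac{dr}{j_r^2},\qquad r_s=\frac\rho4\,j_s\,e^{-2\tau(s)}.$$

Since $\int_0^tj_r^{-2}dr=t/J$, we have $0\le\tau\le1$ on $[0,t]$. Together with (2.7), this gives

$$\dot\tau\,r_s^2\ge c\Theta,\qquad\int_0^t\frac{ds}{r_s^2}\le\frac C\Theta,\qquad r_s\ge\frac{J\rho}{4e^2}\ge\frac d{45}.\tag{4.1}$$

By (2.6), $F_s'\ge j_s/2$ on $[u-\rho/2,u+\rho/2]$. So every $y$ with $|y-x_s|\le r_s$ has the form $F_s(w)$ with $|w-u|\le\rho/2$. In particular $y\notin S_s$. Also, (2.6) at time $t$ gives $|h(w)-h(u)|\le J/(2t)$. Therefore

$$m_s'(y)-\frac{h(u)}{j_s}=\frac{h(w)}{J_s(w)}-\frac{h(u)}{j_s}=\frac{h(w)-h(u)}{J_s(w)\,j_s}\le\frac J{tj_s^2}=\dot\tau .$$

Since $\dot r_s/r_s=-h(u)/j_s-2\dot\tau$, we obtain

$$m_s'(y)+\dot r_s/r_s\le-\dot\tau\qquad\text{for }|y-x_s|\le r_s.\tag{4.2}$$

Fix a smooth even function $\varphi$ that is nonincreasing on $[0,\infty)$, equals $1$ on $[-\frac12,\frac12]$, and is supported in $[-1,1]$. Put $f_s(y)=\varphi(\xi)$, where $\xi=(y-x_s)/r_s$. Note that $-\xi\varphi'(\xi)\ge\frac12|\varphi'(\xi)|\ge c\varphi'(\xi)^2$. Using $\dot x_s=-m_s(x_s)$, (4.2) and (4.1),

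$$\partial_sf_s-m_sf_s'=-\xi\varphi'(\xi)\left(\frac{m_s(y)-m_s(x_s)}{y-x_s}+\frac{\dot r_s}{r_s}\right)\le-c\,\dot\tau\,\varphi'(\xi)^2\le-c_1\Theta\,(f_s')^2.\tag{4.3}$$

Let $L_s=\sum_if_s(\lambda_i(s))$, so $L_0=0$. The function $f_s$ vanishes near $S_s$. Hence

$$\frac12\iint\frac{f_s'(y)-f_s'(y')}{y-y'}\,d\tilde\mu_s\,d\tilde\mu_s=-\int m_sf_s'\,d\tilde\mu_s+\frac12\iint\frac{f_s'(y)-f_s'(y')}{y-y'}\,d\nu_s\,d\nu_s .$$

So (2.1) becomes

$$dL_s=dM_s+\sum_i(\partial_sf_s-m_sf_s')(\lambda_i)\,ds+\epsilon_s\,ds,$$

where $d\langle M\rangle_s=\sigma^2\sum_if_s'(\lambda_i)^2ds$ and

$$\epsilon_s=\kappa\int f_s''\,d\nu_s+\frac12\iint\frac{f_s'(y)-f_s'(y')}{y-y'}\,d\nu_s\,d\nu_s .$$

By (4.3), with $\theta=\beta c_1\Theta$,

$$L_s\le M_s-\frac\theta2\langle M\rangle_s+\int_0^t|\epsilon_r|\,dr,\qquad0\le s\le t.$$

Lemma 3.1, applied to constant multiples of $r_sf_s'$ and $r_s^2f_s''$, gives $\|\epsilon_s\|_{\psi_1}\le C/r_s^2$. By (4.1), $\|\int_0^t|\epsilon_r|\,dr\|_{\psi_1}\le C/\Theta$. Using (2.2) and (2.7),

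$$\mathbb P\Big(\sup_{s\le t}L_s\ge1\Big)\le e^{-\theta/2}+2e^{-c\Theta}\le3e^{-c\Phi_t(x)}.$$

If $L_s<1$, then every particle is farther than $r_s/2\ge d/90$ from $x_s$. If this holds for all $s\le t$, then by continuity the number of particles to the left of $x_s$ remains $\#\{i:a_i<u\}$. By (2.5), this is exact separation. ∎

## 5. Proof of Theorem C

Let $\delta=\frac1{4(n+1)}$. For $j\in\mathbb Z$ put

$$t_j=T(1+\delta)^j,\qquad K_j=C_2\big(\log n+\log(2+|\log(t_j/T)|)+r\big).$$

By concavity of $J_{t_j}$ between the points $a_i$, the set $G_{t_j}$ has at most $n+1$ components. For a component $I$, let

$$I^*=\{u\in I:\Theta_{t_j}(u)\ge K_j\}.$$

This set is closed in $\mathbb R$, because $\Theta_{t_j}$ tends to $0$ at the finite endpoints of $I$.

Apply Theorem B(1) at time $t_j$ to $F_{t_j}(\min I^*)$ and $F_{t_j}(\max I^*)$, whenever these exist. Each unit interval of values of $\log(t/T)$ contains at most $Cn$ grid times. The total failure probability is therefore at most

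$$\sum_j6(n+1)e^{-cK_j}\le Cn^2\sum_{k\ge0}\big(ne^r(2+k)\big)^{-cC_2}\le e^{-r},$$

if $C_2$ is large.

Work on the complementary event. No $a_i$ lies in $I$, and $F_s$ is increasing on $I$ for $s\le t_j$. Particles starting to the left of $I$ stay to the left of $F_s(\min I^*)$. Particles starting to the right stay to the right of $F_s(\max I^*)$. Hence $F_s(u)$ separates exactly at time $s$, for all $u\in I^*$ and $s\le t_j$.

Now let $(t,x)$ satisfy the inequality in the theorem. Choose $j$ with $t_{j-1}<t\le t_j$, and write $x=F_t(u)$. It suffices to show that $u$ lies in one of the sets $I^*$ at time $t_j$.

Let $J,\rho,\Theta$ be the values at $(t,u)$. If the constant in the theorem is large, then $\Theta\ge1$. Every $a_i$ is at distance at least $\rho$ from $u$, so

$$1-J=th(u)\le\frac{nt}{\rho^2}=\frac{nJ}\Theta\le nJ .$$

Thus $\delta\le J/4$. On $G_t$ we have $J_{t_j}\ge J_t-\delta$. By (2.6), it follows that $\rho_{t_j}(u)\ge\rho/2$ and $J_{t_j}(u)\ge3J/4$. Therefore

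$$\Theta_{t_j}(u)\ge\Theta/6\ge\tfrac2{27}\Phi_t(x)\ge K_j,$$

provided the constant in the theorem is large compared with $C_2$. ∎

## 6. Either mass or a gap

Fix $t>0$. For $z=E+i\eta\in\mathbb H$ define

$$\Psi_t(z)=\eta^2\left(\frac1t+\int\frac{\mu_t(dy)}{|y-z|^2}\right)=\frac{\eta\operatorname{Im}\omega_t(z)}t,\qquad\Pi_t(z)=\int\frac{\eta^4\,\mu_t(dy)}{|y-z|^4}.$$

For real $y$ we have $|y-z'|\le|y-z|(1+|z-z'|/\eta)$. Hence

$$\Psi_t(z')\ge\left(\frac{\operatorname{Im}z'}{\eta+|z-z'|}\right)^2\Psi_t(z).\tag{6.1}$$

The next lemma uses the fact that every atom of $\mu_0$ has mass at least one.

**Lemma 6.1.** If $\Pi_t(z)\le\frac1{50}$ and $\Psi_t(z)\ge C$, then $E\notin S_t$ and $\Phi_t(E)\ge\Psi_t(z)/4$.

*Proof.* Write $\Psi=\Psi_t(z)$, $\Pi=\Pi_t(z)$ and $w_0=\omega_t(z)=u+iY$. Put

$$J=J_t(w_0)=\eta/Y,\qquad\Pi_0=\sum_i\frac{Y^4}{|a_i-w_0|^4},\qquad\zeta=F_t'(w_0)/J .$$

Then $\Psi=JY^2/t$. Apply (2.8) to $F_t'(w_0)=1-tm_0'(w_0)$ and to $1/F_t'(w_0)=1+tm_t'(z)$. This gives

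$$\operatorname{Re}\zeta=1+\frac{2\Pi_0}\Psi,\qquad\operatorname{Re}\frac1\zeta=1-\frac{2\Pi}\Psi.\tag{6.2}$$

Since $|1/\zeta|\le1$, we get $|1/\zeta-1|^2\le4\Pi/\Psi$. So $\zeta=1+O(\Psi^{-1/2})$.

The product of the two real parts in (6.2) is at most $1$. Hence $\Pi_0(1-2\Pi/\Psi)\le\Pi$, and so $\Pi_0\le\frac1{25}$. This forces $|a_i-u|\ge2Y$ for every $i$.

On the disc $\mathcal D=\{w:|w-u|\le Y\}$ we therefore have $|a_i-w|\ge|a_i-w_0|/\sqrt5$. It follows that

$$|F_t'''(w)|\le\frac{Ct\Pi_0}{Y^4}\le\frac{CJ}{\Psi Y^2},\qquad F_t'(w)=F_t'(u)+F_t''(u)(w-u)+O(J/\Psi).$$

The numbers $F_t'(u)$ and $F_t''(u)$ are real. Taking real and imaginary parts at $w=w_0$ gives

$$F_t'(u)=J\big(1+O(\Psi^{-1/2})\big),\qquad YF_t''(u)=O(J\Psi^{-1/2}).$$

Thus $F_t'=J(1+O(\Psi^{-1/2}))$ throughout $\mathcal D$.

For large $\Psi$, this shows that $[u-Y,u+Y]\subset G_t$. Integrating $F_t'$ from $w_0$ gives $F_t(u\pm Y)=E\pm\eta+O(\eta\Psi^{-1/2})$. So $\operatorname{dist}(E,S_t)\ge\eta/2$. Since $|y-E|\le|y-z|$, we get $\Phi_t(E)\ge\Psi/4$. ∎

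**Lemma 6.2.** If $\Psi:=\Psi_t(E+i\eta)\ge C$, then at least one of the following holds:

(i) $\mu_t([E-\eta,E+\eta])>\Psi^{1/4}$;

(ii) there is $x\notin S_t$ with $|x-E|\le\eta/2$ and $\Phi_t(x)\ge c\Psi^{1/2}$.

*Proof.* Suppose (i) fails. Let $\delta=\Psi^{-1/4}/100$, and average $\Pi_t(x+i\delta\eta)$ over $|x-E|\le\eta/2$.

Since $\int(1+y^2)^{-2}dy=\pi/2$, the mass in $[E-\eta,E+\eta]$ contributes at most $\frac\pi2\delta\Psi^{1/4}=\frac\pi{200}$. For $|y-E|>\eta$, the integrand is at most

$$\frac{16\delta^4\eta^4}{(y-E)^4}\le\frac{32\delta^4\eta^2}{(y-E)^2+\eta^2}.$$

So the remaining mass contributes at most $32\delta^4\Psi=32\cdot10^{-8}$.

Hence some such $x$ has $\Pi_t(x+i\delta\eta)\le\frac1{50}$. By (6.1), $\Psi_t(x+i\delta\eta)\ge\frac4{25}\delta^2\Psi=c\Psi^{1/2}$. Lemma 6.1 now gives (ii). ∎

**Lemma 6.3.** For $E\in S_t$ and $\eta>0$,

$$\mathbb P\big(\text{no }\lambda_i(t)\text{ lies in }(E-\eta,E+\eta)\big)\le C\exp\big(-c\,\Psi_t(E+i\eta)^{1/2}\big).$$

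*Proof.* We may assume that $\Psi=\Psi_t(E+i\eta)$ is large. Apply Lemma 6.2 at the two points $E\pm\eta/2+i\eta/4$. By (6.1), $\Psi_t\ge c\Psi$ at both.

Suppose (i) holds at one of them. Take a bump function $f\ge0$ of scale $\eta$, equal to $1$ on $[E-\frac34\eta,E+\frac34\eta]$ and supported in $(E-\eta,E+\eta)$. If that interval has no particle, then $|\int f\,d\nu_t|\ge c\Psi^{1/4}$. Lemma 3.1 gives the claim.

Otherwise there are $x_-<E<x_+$ in $(E-\eta,E+\eta)$ with $\Phi_t(x_\pm)\ge c\Psi^{1/2}$. By Theorem B(1), both separate exactly with probability at least $1-6e^{-c\Psi^{1/2}}$. In that case the number of particles between them is $\mu_t((x_-,x_+))$, which is positive because $E\in S_t$. ∎

## 7. Proof of Theorem B(2)

We push one particle across $x$ with a constant force, and then apply Lemma 2.1(c). Keep the notation $u,J,\rho,x_s$ of §4, and write $\Phi=\Phi_t(x)$. Put

$$t_0=\frac t{1+J},\qquad\ell=t-t_0\in\Big[\frac{tJ}2,\,tJ\Big]=\Big[\frac{d^2}{2\Phi},\,\frac{d^2}\Phi\Big],\qquad\delta=\frac d{180}.$$

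**Step 1: the support is close at time $t_0$.** Choose $\alpha\in\{u-\rho,u+\rho\}$ with $J_t(\alpha)=0$, and let $\alpha'=2\alpha-u$. Suppose the closed interval between $u$ and $\alpha'$ were contained in $G_{t_0}$. Convexity of $h$ would give

$$th(\alpha')\ge2th(\alpha)-th(u)=1+J,$$

that is, $J_{t_0}(\alpha')\le0$, a contradiction. Hence $\rho\le\rho_{t_0}(u)\le2\rho$. Also $J_{t_0}(u)=2J/(1+J)\in[J,2J]$. By (2.7), the distance $d_0=\operatorname{dist}(x_{t_0},S_{t_0})$ satisfies

$$d/3\le d_0\le12d,\qquad\Phi_{t_0}(x_{t_0})\ge\Phi/18 .$$

By reflection, we may assume that $E=x_{t_0}-d_0$ belongs to $S_{t_0}$. Then $k:=\#\{i:a_i<u\}\ge1$, by (2.5). For $y\in S_{t_0}$ we have $(y-E)^2+d_0^2\le5(y-x_{t_0})^2$. Therefore $\Psi_{t_0}(E+id_0)\ge\Phi/90$.

**Step 2: a likely event.** Let $\zeta_s=x_s+i\delta$. Let $\Omega$ be the event that the following three conditions hold.

(a) $|\lambda_i(s)-x_s|>2\delta$ for all $i$ and $s\le t$.

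(b) Some particle lies in $(x_{t_0}-2d_0,x_{t_0})$ at time $t_0$.

(c) $5\int_{t_0}^t|\Delta_s(\zeta_s)|\,ds+\sigma\sup_{t_0\le s\le t}|B_k(t)-B_k(s)|<\delta$.

Theorem B(1) controls (a), and Lemma 6.3 controls (b). By Theorem D, the left side of (c) has expectation at most $C\ell/\delta+C\sqrt\ell\le C\delta\Phi^{-1/2}$. So $\mathbb P(\Omega)\ge\frac12$ if $\Phi\ge C$. On $\Omega$, the particles to the left of $x_s$ are exactly $\lambda_1,\dots,\lambda_k$, and $\lambda_k(t_0)\ge x_{t_0}-24d$.

Put $y_s=x_s+\delta$. If $p$ is real, $|p-x_s|\ge2\delta$ and $y\in\{x_s,y_s\}$, then

$$\Big|\frac1{p-y}-\frac1{p-\zeta_s}\Big|\le4\operatorname{Im}\frac1{p-\zeta_s}.$$

This applies to every particle by (a), and to every $p\in S_s$ by §4. Moreover,

$$\operatorname{Im}m_s(\zeta_s)\le\delta\,m_s'(x_s)=\frac{\delta h(u)}{J_s(u)}\le\frac\delta{tJ}\le\frac\delta\ell .$$

Hence, on $\Omega$,

$$|\tilde m_s(y_s)-m_s(x_s)|\le5|\Delta_s(\zeta_s)|+8\delta/\ell.\tag{7.1}$$

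**Step 3: the push.** Let $\lambda'$ be the process in which particle $k$ has the extra drift $26d/\ell$ during $[t_0,t]$. The corresponding shift in Lemma 2.1 satisfies

$$\|g\|_2^2=\frac{26^2d^2}{\sigma^2\ell}\le C\Phi .$$

By that lemma, $\lambda'=\lambda$ up to time $t_0$, and $\lambda_j'\ge\lambda_j$ for all $j$ afterwards.

Work on $\Omega$, and put $X_s=\lambda_k'(s)-y_s$. At almost every time with $X_s\le0$,

$$\frac1{\lambda_k'-\lambda_j'}\ge\frac1{y_s-\lambda_j}\qquad\text{for all }j\ne k .$$

Indeed, $0<\lambda_k'-\lambda_j'\le y_s-\lambda_j$ for $j<k$, and $\lambda_j'-\lambda_k'\ge\lambda_j-y_s>0$ for $j>k$. At such times in $[t_0,t]$, the drift of $X$ is therefore at least

$$\frac{26d}\ell-\tilde m_s(y_s)-\frac1{y_s-\lambda_k}+m_s(x_s)\ge\frac{25d}\ell-5|\Delta_s(\zeta_s)| .$$

Here we used (7.1) and $8\delta/\ell+1/\delta\le d/\ell$, which holds for $\Phi\ge360$. By (c), whenever $s\ge t_0$ and $X<0$ on $(s,t]$,

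$$X_t>X_s+25d\,\frac{t-s}\ell-\delta.\tag{7.2}$$

We claim that $X_t>-\delta$. This is clear if $X_t\ge0$. Suppose $X_t<0$. If $X$ has a zero in $[t_0,t]$, apply (7.2) from its last zero. If it has none, apply (7.2) from $s=t_0$, where $X_{t_0}\ge-24d-\delta$. This proves the claim.

Thus $\lambda_k'(t)>x$ on $\Omega$. Lemma 2.1(c) gives

$$\mathbb P(\lambda_k(t)>x)\ge\tfrac14e^{-C\Phi}.$$

On this event fewer than $k=\mu_t((-\infty,x])$ particles lie in $(-\infty,x]$, so exact separation fails. The factor $\frac14$ is absorbed by enlarging $C$. ∎

## 8. Proof of Theorem A

### 8.1 The mean position of each particle

**Proposition 8.1.** If $t>0$ and $i-1<\mu_t((-\infty,\gamma])<i$, then $|\mathbb E\lambda_i(t)-\gamma|\le C\sqrt t$.

*Proof.* Let $\eta=L\sqrt t$, where $L\ge1$ is a large constant. Put $E=\gamma+\eta$, $z=E+i\eta$ and $\Psi=\Psi_t(z)\ge L^2$. We claim that

$$\mathbb P\Big(\tilde\mu_t((-\infty,\gamma+3\eta])\ge\mu_t((-\infty,\gamma])\Big)\ge\tfrac12.\tag{8.1}$$

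On this event $\lambda_i(t)\le\gamma+3\eta$, because particle counts are integers. By (2.3), $\operatorname{Var}\lambda_i(t)\le\sigma^2t$. So (8.1) implies $\mathbb E\lambda_i(t)\le\gamma+C\sqrt t$. The lower bound follows by reflection.

To prove (8.1), apply Lemma 6.2. In case (ii), there is $x\in[\gamma,\gamma+3\eta]$ with $\Phi_t(x)\ge cL$. Theorem B(1) then gives (8.1) for large $L$.

In case (i), let $\chi$ be a smooth nonincreasing step of scale $\eta$, equal to $1$ on $(-\infty,E+\eta]$ and to $0$ on $[E+2\eta,\infty)$. Then

$$\tilde\mu_t((-\infty,\gamma+3\eta])\ge\mu_t((-\infty,\gamma])+\Psi^{1/4}-\Big|\int\chi\,d\nu_t\Big| .$$

By Markov's inequality, for large $L$ it is enough to prove

$$\mathbb E\Big|\int\chi\,d\nu_t\Big|\le C(1+\log\Psi).\tag{8.2}$$

Write $\chi=p+q$, where

$$p(y)=-\frac1\pi\operatorname{Im}\log(y-z)=\frac12-\frac1\pi\arctan\frac{y-E}\eta .$$

The remainder satisfies $|q^{(k)}(y)|\le C\eta(\eta+|y-E|)^{-k-1}$ for $0\le k\le3$. A dyadic partition of unity writes $q=C\sum_{j\ge0}2^{-j}f_j$, where $f_j$ satisfies the hypotheses of Lemma 3.1 with $\ell=2^{j+1}\eta$. Hence $\mathbb E|\int q\,d\nu_t|\le C$.

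For $p$, use the characteristic $z_s$ of §3, and put $\Gamma_s=\int\log(y-z_s)\,\nu_s(dy)$. By (2.1) and (2.4), $\Gamma_0=0$ and

$$d\Gamma_s=\sigma\sum_j\frac{dB_j}{\lambda_j-z_s}-\Big(\frac12\Delta_s(z_s)^2+\kappa\,\tilde m_s'(z_s)\Big)ds .$$

We have $t\le\eta^2$ and $\eta_0/\eta=t\Psi/\eta^2\le\Psi$. By Theorem D, $\mathbb E\int_0^t|\Delta_s(z_s)|^2ds\le Ct/\eta^2\le C$, and

$$\mathcal I:=\mathbb E\int_0^t\sum_j\frac{ds}{|\lambda_j-z_s|^2}=\int_0^t\frac{\mathbb E\operatorname{Im}\tilde m_s(z_s)}{\eta_s}\,ds\le\log\frac{\eta_0}\eta+\frac{Ct}{\eta^2}\le\log\Psi+C .$$

Thus $\mathbb E|\Gamma_t|\le C+|\kappa|\mathcal I+\sigma\sqrt{\mathcal I}\le C(1+\log\Psi)$. This proves (8.2). ∎

### 8.2 Uniformity in time

Let $D_t=W_\infty(\tilde\mu_t,\mu_t)$. Proposition 8.1 gives

$$D_t\le C\sqrt t+\max_i|\lambda_i(t)-\mathbb E\lambda_i(t)| .$$

For $s\le t$, let $D_{s,t}$ be the $W_\infty$ distance between $\tilde\mu_t$ and the free convolution flow started from $\tilde\mu_s$ and run for time $t-s$. In particular $D_{0,t}=D_t$. Since the flow contracts $W_\infty$,

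$$D_t\le D_s+D_{s,t}.\tag{8.3}$$

Our bounds hold for all initial data. So the Markov property and (2.3) give, for $\theta>0$,

$$\mathbb Ee^{\theta D_{s,t}}\le2n\exp\big(C\theta\sqrt{t-s}+\theta^2(t-s)/\beta\big).$$

Consider any $M$ deterministic pairs $(s,t)$ with $t-s\le\ell$. Jensen's inequality and optimization in $\theta$ yield

$$\mathbb E\max D_{s,t}\le C\sqrt\ell+2\sqrt{\ell\log(2nM)/\beta}.\tag{8.4}$$

Put $H=1+\log n$, and choose an integer $k_0\ge0$ with $H\le2^{k_0}<2H$. Approximate a time $t\le T$ from the left on the grids $T2^{-k}\mathbb Z$, $k\ge k_0$. By (8.3) and continuity of $D_t$,

$$\sup_{t\le T}D_t\le\max_{1\le j\le2^{k_0}}D_{jT2^{-k_0}}+\sum_{k>k_0}\ \max_{1\le j\le2^k}D_{(j-1)T2^{-k},\,jT2^{-k}} .$$

By (8.4),

$$\mathbb E\sup_{t\le T}D_t\le C\sqrt T+2\sqrt{\frac{T\log(4nH)}\beta}+C\sum_{k>k_0}\sqrt{T2^{-k}(H+k)}\le2\sqrt{\frac{T\log n}\beta}+C\sqrt T .$$

The functional $\sup_{t\le T}D_t$ is 1-Lipschitz in the sense of (2.3). The tail bound in (2.3) therefore proves the first assertion of Theorem A.

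### 8.3 Sharpness

Fix $n$ and $T$, take $a_i=iR$, and let $R\to\infty$. Until some particle has moved by $R/4$, all drifts are at most $2n/R$ in absolute value. Hence $\lambda_i(T)-a_i\to\sigma B_i(T)$ a.s.

For large $R$, every real $u$ at distance at least $2\sqrt T$ from all the $a_i$ satisfies $Th(u)<1$ and $|F_T(u)-u|\le\sqrt T$. It follows that

$$S_T\subset\bigcup_i\,[a_i-3\sqrt T,\ a_i+3\sqrt T].$$

The expected maximum of $n$ independent standard Gaussians is at least $\sqrt{2\log n}-C$. By Fatou's lemma,

$$\liminf_{R\to\infty}\mathbb E\max_i\operatorname{dist}(\lambda_i(T),S_T)\ge\sigma\,\mathbb E\max_i|B_i(T)|-3\sqrt T\ge2\sqrt{\frac{T\log n}\beta}-C\sqrt T .$$

Taking $R$ large proves the second assertion. ∎

## 9. Proof of Corollary E

We return to the normalization of §1. Now $h(w)=\int|y-w|^{-2}\mu_0(dy)$ and $J_t=1-th$. Lemma 2.2 gives $d\ge J\rho/2$ and $\Phi_t(x)=nd^2/(tJ)$.

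(a) The upper bound is Theorem A with $r=\varepsilon-o(1)$. For the lower bound, take $x=\max S_T+2\varepsilon$. Then

$$4n\varepsilon^2/T\le\Phi_T(x)\le n(1+4\varepsilon^2/T).$$

Failure of exact separation at $x$ means $\lambda_n(T)\ge x$. Theorem B(2) gives the claim.

(b) Let $w=(bt/4)^2$, which lies in $[\eta_*,T^2]$. Then

$$th(w)\ge\frac{t\,bw^{3/2}}{(2w)^2}=1 .$$

So the largest real solution $\alpha$ of $th(\alpha)=1$ satisfies $\alpha\ge(bt/4)^2$.

Let $x=\max S_t+d=F_t(\alpha+\rho)$ and $J=J_t(\alpha+\rho)$. Since all $a_i\le0$, we have $|h'(y)|\le2h(y)/y\le2/(t\alpha)$ for $y\ge\alpha$. Hence $J\le2\rho/\alpha$, and so $d\ge J\rho/2\ge\alpha J^2/4$. This gives $tJ\le8\sqrt d/b$, that is,

$$\Phi_t(\max S_t+d)\ge\frac b8\,nd^{3/2}\qquad\text{for all }d>0 .$$

The fixed-time bound now follows from Theorem B(1). Theorem C gives the uniform bound for the admissible times $t\ge1/n$, with probability at least $1-e^{-r}$. For $t\le1/n$, apply Theorem A with horizon $1/n$. With probability at least $1-e^{-r}$ it gives

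$$\lambda_n(t)\le\max S_t+\frac{C\sqrt{\log(2n)+r}}n,$$

which is stronger than required. ∎

## References

[AdH] A. Adhikari, J. Huang, *Dyson Brownian motion for general β and potential at the edge*, Probab. Theory Related Fields 178 (2020), 893–950.

[AgH] A. Aggarwal, J. Huang, *Edge rigidity of Dyson Brownian motion with general initial data*, arXiv:2308.04236.

[AGZ] G. Anderson, A. Guionnet, O. Zeitouni, *An Introduction to Random Matrices*, Cambridge University Press, 2010.

[Ba] J. Baslingker, *Optimal upper tail estimates for the edge eigenvalues of β-ensembles*, arXiv:2610.11239.

[BBH] A. Bandeira, M. Boedihardjo, R. van Handel, *Matrix concentration inequalities and free probability*, arXiv:2108.06312.

[BCSH] A. Bandeira, G. Cipolloni, D. Schröder, R. van Handel, *Matrix concentration inequalities and free probability II. Two-sided bounds and applications*, arXiv:2406.11453.

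[Bi] P. Biane, *On the free convolution with a semi-circular distribution*, Indiana Univ. Math. J. 46 (1997), 705–718.

[BMP] P. Bourgade, K. Mody, M. Pain, *Optimal local law and central limit theorem for β-ensembles*, Comm. Math. Phys. 390 (2022), 1017–1079.

[Bo] V. Bogachev, *Gaussian Measures*, American Mathematical Society, 1998.

[CDFF] M. Capitaine, C. Donati-Martin, D. Féral, M. Février, *Free convolution with a semi-circular distribution and eigenvalues of spiked deformations of Wigner matrices*, arXiv:1006.3684.

[CL] E. Cépa, D. Lépingle, *Diffusing particles with electrostatic repulsion*, Probab. Theory Related Fields 107 (1997), 429–449.

[CY] B. Collins, Y. Yamagishi, *A Sudakov–Fernique proof of Lehner-type edge bounds for matrix-valued GUE sums*, arXiv:2606.21137.

[HK] J. Henheik, A. Knowles, *Bernoulli flow for Erdős–Rényi graphs*, arXiv:2609.15566.

[HL] J. Huang, B. Landon, *Rigidity and a mesoscopic central limit theorem for Dyson Brownian motion for general β and potentials*, Probab. Theory Related Fields 175 (2019).

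[HX] J. Huang, S. Xu, *Support of Dyson Brownian motion*, arXiv:2609.01770.

[HXX] J. Huang, S. Xu, Y. Xu, *Dynamical edge universality and the Airy$_\beta$ line ensemble*, arXiv:2611.25364.

[LR] M. Ledoux, B. Rider, *Small deviations for beta ensembles*, Electron. J. Probab. 15 (2010), 1319–1343.

[Ü] A. S. Üstünel, *An Introduction to Analysis on Wiener Space*, Lecture Notes in Mathematics 1610, Springer, 1995.
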